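# The exact number of arc-disjoint Hamilton cycles in sparse random digraphs with a minimum degree condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper and Frieze proved that a random digraph with $cn$ arcs and all in- and out-degrees at least $k+1$ has $k$ arc-disjoint Hamilton cycles with high probability, provided that $c$ is sufficiently large in terms of $k$. We prove this for every $c>k+1$, and determine the maximum number of arc-disjoint Hamilton cycles for every constant $c$ for which the model exists. At the endpoint $c=k+1$ we show that the random $d$-regular digraph has a Hamilton decomposition with high probability for every fixed $d\ge3$.

## 1. Introduction

A digraph is *simple* if it has no loops or repeated arcs; opposite arcs are allowed. Let $D_{n,m}^{(\delta\ge k+1)}$ be uniformly distributed over the simple digraphs on $[n]$ with $m$ arcs and all in- and out-degrees at least $k+1$. The model requires $m\ge(k+1)n$. Let $\nu(D)$ be the maximum number of arc-disjoint directed Hamilton cycles in $D$. We write *whp* for "with probability tending to 1 as $n\to\infty$".

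**Previous results.** Cooper and Frieze [4] proved that for every $k\ge1$ there is a sufficiently large constant $c_k$ such that $\nu(D_{n,cn}^{(\delta\ge k+1)})\ge k$ whp for every constant $c\ge c_k$. To my knowledge, this is the best previous result for $c>k+1$. At smaller densities, factors were obtained by Frieze [6] (perfect matchings in random bipartite graphs of minimum degree 2) and Anastos [1] ($k$-factors in the undirected model).

For $c=k+1$ the model is the random $d$-regular digraph with $d=k+1$. Cooper, Frieze and Molloy [5] proved that it is Hamiltonian whp for $d\ge3$. Removing Hamilton cycles one at a time by contiguity (see [7, 10]) stops at $d-2$ cycles, because the random 2-regular digraph is whp not Hamiltonian. Hamilton decompositions of random undirected regular graphs were obtained by Kim and Wormald [8].

**Theorem 1.** *Fix an integer $k\ge1$ and a real $c\ge k+1$, and let $m=\lfloor cn\rfloor$. Then whp*
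$$
\nu\big(D_{n,m}^{(\delta\ge k+1)}\big)=
\begin{cases}
k & \text{if } c>k+1,\\
k+1 & \text{if } c=k+1\ge 3,\\
0 & \text{if } c=k+1=2.
\end{cases}
$$

The first two cases are new. The third is a known first moment calculation. Thus the conclusion of [4] holds for every admissible pair $(k,c)$ except $(1,2)$, where it is false.

**Method.** For $c>k+1$ we keep the outline of [4]: find cycle covers, remove short cycles, and patch. We also use the observation from [4] that the heads of the arcs can be relabelled at random. However, we can reserve only a small fraction $\varepsilon$ of the arcs. Using a formula of Salez [9], we show that reserving them costs only $o(\varepsilon)n$ edges in a largest $k$-matching (Section 4). We also show that any linear number of reserved arcs suffices to turn a $k$-factor into $k$ Hamilton cycles (Section 3). The regular case uses small subgraph conditioning (Section 5).

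Permutations are composed from right to left. A *full cycle* is a permutation with exactly one cycle. For a permutation $\sigma$ and a set $X$, the *first return map* sends $x\in X$ to the first of $\sigma(x),\sigma^2(x),\dots$ that lies in $X$.

## 2. Three lemmas on permutations

The first lemma is due to Cooper and Frieze (see [4, Section 3.3]). We include a proof.

**Lemma 2.** *Let $\rho$ be an even permutation of $[\ell]$, $\ell\ge2$, and let $\psi$ be a uniformly random full cycle. Then $\rho\psi$ is a full cycle with probability at least $1/(\ell-1)$.*

*Proof.* Assign $\psi(1),\dots,\psi(\ell-2)$ in turn, without closing a cycle in either of the partial maps $\psi$ and $\rho\psi$. At each step at most two unused values are forbidden, so there are at least $(\ell-2)!$ assignments. Each extends to a full cycle $\psi$. Then $\rho\psi$ has at most two cycles and the same sign as $\psi$, so it is a full cycle. ∎

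**Lemma 3.** *Let $\tau\in S_n$ have no fixed point and let $\sigma\in S_n$ be uniform. Let $\ell(u)$ be the length of the cycle of $\sigma$ through $u$, and $\ell'(v)$ that of the cycle of $\sigma\tau$ through $v$. Uniformly in $\tau,u,v$, with $u=v$ allowed,*
$$\mathbb E\frac1{\ell(u)\ell'(v)}=O\Big(\frac{\log^2n}{n^2}\Big).$$

*Proof.* Since $1/\ell=\sum_{a\ge\ell}1/(a(a+1))$, it suffices to show that
$$\mathbb P(\ell(u)\le a,\ \ell'(v)\le b)\le 4ab/n^2\qquad(1\le a,b\le n).$$
By symmetry assume $a\le b$. As $\mathbb P(\ell(u)\le a)=a/n$, we may also assume $b\le n/4$.

Condition on $\ell(u)\le a$ and expose the cycle $C$ of $\sigma$ through $u$. One of $v,\tau(v)$ differs from $u$, so both lie on $C$ with probability at most $a/n$.

If $v\notin C$, follow $\sigma\tau$ forwards from $v$. A return to $v$ requires a newly exposed value of $\sigma$ to equal $v$. Within $b$ steps this has probability at most $b/(n-a-b)\le2b/n$. If $v\in C$ and $\tau(v)\notin C$, follow $\sigma\tau$ backwards. A return requires a newly exposed value of $\sigma^{-1}$ to equal $\tau(v)$, and the same bound applies. The total is at most $(a/n)(a+2b)/n$. ∎

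**Lemma 4.** *Suppose that $\tau\in S_N$ moves $r$ points, where $r\to\infty$. For uniform $\zeta\in S_N$, the probability that $\zeta$ and $\zeta\tau$ are both full cycles is at most $(2+o(1))/(Nr)$.*

*Proof.* Let $\ell_1,\ell_2,\dots$ be the cycle lengths of $\tau$. Boccara's formula [2] states that the number of such $\zeta$ is
$$(N-1)!\int_0^1\prod_j\big(t^{\ell_j}-(t-1)^{\ell_j}\big)\,dt .$$
A factor with $\ell_j=1$ equals 1. A factor with $\ell_j\ge2$ has absolute value at most $(t^2+(1-t)^2)^{\ell_j/2}\le e^{-\ell_jt(1-t)}$. Finally, $\int_0^1e^{-rt(1-t)}dt\sim2/r$. ∎

## 3. From a $k$-factor to $k$ Hamilton cycles

Let $A,B$ be disjoint $n$-sets. For a bipartite graph $H$ on $(A,B)$ and a bijection $\pi:B\to A$, let $D(H,\pi)$ be the digraph on $A$ with an arc $u\to\pi(b)$ for every edge $ub$. It may have loops. A *$k$-factor* is a $k$-regular spanning subgraph.

Put $L=8\lceil(\log\log n)^2\rceil$. We use two properties of $L$. First, $e^{-\Omega(L)}$ is smaller than every fixed power of $1/\log n$. Second, in a graph of maximum degree at most $\log n$, balls of radius $O(L)$ have $n^{o(1)}$ vertices.

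Given $W\subseteq A\cup B$, call a vertex $v$ *good for $(H,W)$* if both of the following hold, and *bad* otherwise.

* The ball of radius $2L+1$ about $v$ contains no cycle.
* On every path $v=x_0,x_1,\dots,x_{2L}$, at most $L/4$ of the vertices $x_2,x_4,\dots,x_{2L}$ lie in $W$.

A good vertex remains good when edges are deleted.

**Proposition 5.** *Fix $k\ge1$ and $\alpha>0$. Let $H$ be a simple bipartite graph on $(A,B)$ that has a $k$-factor and has all degrees in $[k+1,\log n]$. Suppose that $|W|\le n/4$ and that at most $n2^{-L}$ vertices are bad for $(H,W)$. Let $Q_1,\dots,Q_k$ be independent random subsets of*
$$\big((A\setminus W)\times(B\setminus W)\big)\setminus E(H),$$
*each containing each pair independently with probability $\alpha/n$. Let $\pi:B\to A$ be an independent uniform bijection. Then whp $D(H\cup Q_1\cup\dots\cup Q_k,\pi)$ has $k$ arc-disjoint Hamilton cycles.*

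*Proof.* All distances are measured in $H$. Split a $k$-factor $F$ into perfect matchings $M_1,\dots,M_k$, viewed as bijections $A\to B$. The graph $R=H-F$ has minimum degree at least 1. Each $\sigma_i=\pi M_i$ is a uniform permutation of $A$.

An *$i$-switch* is a cyclic permutation $\varphi$ of a subset of $A$, called its support, such that $uM_i(\varphi(u))\in R\cup Q_i$ for every $u$ in the support. It fixes the rest of $A$. Replacing $M_i$ by $M_i\varphi$ replaces $\sigma_i$ by $\sigma_i\varphi$.

Suppose that we apply switches whose supports are pairwise disjoint, even for different $i$. Then each $u\in A$ changes at most one of its $k$ matching edges, and changes it to an edge outside $F$. So the matchings stay edge-disjoint. It therefore suffices to turn every $\sigma_i$ into a full cycle using such switches.

**Step 1: roots.** Let $Z_i$ consist of one uniformly random vertex from each cycle of $\sigma_i$. Choose also $2N$ *extra roots* for $i$, uniformly from $A$, where $N=\lceil\log^{10}n\rceil$. All these choices are independent given $\pi$. The *$i$-roots* are the vertices of $Z_i$ and the extra roots for $i$.

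Call $v\in A$ *$i$-usable* if $v$ and $M_i(v)$ are good. Whp $|Z_i|\le2\log n$, and given its size $Z_i$ is a uniform subset of $A$. Hence whp the following holds for each $i$:

$(*)_i$  $|Z_i|\le 2\log n$, and the $i$-roots are $i$-usable and pairwise at distance greater than $5L$.

For $i\ne j$, the permutation $M_i^{-1}M_j$ has no fixed point. Lemma 3 gives $\mathbb P(u\in Z_i,\,v\in Z_j)=O(n^{-2}\log^2n)$ for all $u,v$. Only $n^{1+o(1)}$ pairs are within distance $5L$, and the extra roots are independent and uniform. So whp roots with different indices are also at distance greater than $5L$.

**Step 2: constructing switches.** Fix $i$ and a list of $i$-roots satisfying $(*)_i$. Using only this list, $Q_i$ and fresh randomness, we construct whp one $i$-switch through each $i$-root, with pairwise disjoint supports, so that:

1. The switches through $Z_i$ have length at least 2 each, and total length at most $\log^3n$.
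2. The switches through the extra roots have lengths in $[\log^8n,\log^9n]$. Exactly $N$ of these lengths are even.
3. Let $U_i$ be the union of the supports, with $U_i=\emptyset$ if the construction fails. Then $\mathbb P(x\in U_i)\le n^{-1/3}$ for every $x$ at distance greater than $2L$ from all $i$-roots.

Call $(u,v)\in A^2$ a *step* if $uM_i(v)\in R$, and a *jump* if $uM_i(v)\in Q_i$. Switches are directed cycles of steps and jumps.

Every vertex has an incoming and an outgoing step. For each usable $v$, fix a walk of steps
$$v_{-L},\dots,v_{-1},v_0=v,v_1,\dots,v_L.$$
It corresponds to a walk in $H$ alternating between $M_i$ and $R$, within distance $2L+1$ of $v$. That walk never backtracks, so it is a path because $v$ is good.

For $1\le j\le L$, call $v_j$ an *exit* of $v$ if $v_j\notin W$. Call $v_{-j}$ an *entrance* of $v$ if $M_i(v_{-j})\notin W$. Since $v$ and $M_i(v)$ are good, there are at least $L/4$ exits and at least $L/4$ entrances for each parity of $j$.

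Let $h=\lceil0.6\log_2n\rceil$. From each root we try to grow two trees. The *in-tree* is a complete binary tree of depth $h$. The *out-tree* is a path of length $\ell$ followed by a complete binary tree of depth $h$. Here $\ell=0$ for roots in $Z_i$, and $\ell=\lceil\log^8n\rceil$ for extra roots.

We embed the tree vertices in $A$ one at a time, parents first. Their images are called *nodes*, and all $i$-roots are nodes from the start. A vertex $w$ is *available* if it is usable, $w,M_i(w)\notin W$, and it is at distance greater than $5L$ from all current nodes. There are never more than $n^{0.6+o(1)}$ nodes, so at least $n/2$ vertices are always available.

To embed a child of $v$ in an out-tree, take $L/8$ previously unused exits of $v$ and expose all jumps from them to available vertices. Choose the child uniformly among the vertices reached. If none is reached, discard this child and its descendants. For an in-tree, do the same with jumps from available vertices to $L/8$ unused entrances. We always use exits and entrances of even index, with one exception: the exits used at a root all have one parity, which we are free to prescribe.

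Every pair tested is eligible for $Q_i$, by the distance condition and the definitions. No pair is tested twice, because exits and entrances are used only once and vertices close to nodes are unavailable. Given the past, an attempt therefore fails with probability at most
$$q=(1-\alpha/n)^{Ln/16}\le e^{-\alpha L/16}.$$
A given leaf is lost with probability at most $(\ell+h)q$. By Markov's inequality and a union bound over the roots, whp every tree keeps at least half of its $2^h$ leaves.

For each root, choose one even exit at each surviving out-leaf and one even entrance at each surviving in-leaf. This gives at least $n^{1.2}/4$ eligible, untested pairs. Whp, for every root, one of these pairs is a jump.

Such a jump closes a directed cycle through the root, running down the out-tree and back along the in-tree. The walks of distinct nodes are disjoint, so these cycles are simple and pairwise disjoint. Each has exactly $\ell+2h+1$ jumps and at most $L(\ell+2h+2)$ steps. The parity of its length is determined by the parity prescribed at the root. This gives properties 1 and 2.

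By symmetry among available vertices, each attempt selects any given vertex with probability at most $2/n$. Every vertex of $U_i$ is within distance $2L$ of a node. So the probability in property 3 is at most $n^{-0.4+o(1)}$, as required.

Now condition on all the root lists, and assume the conclusions of Step 1. The sets $U_i$ are then independent. For $i\neq j$, no vertex is within distance $2L$ of both an $i$-root and a $j$-root. Hence
$$\mathbb E|U_i\cap U_j|\le n^{-1/3}(\mathbb E|U_i|+\mathbb E|U_j|)=o(1).$$
Thus whp all supports are disjoint.

It remains to show, for each $i$ separately, that whp some of the $i$-switches turn $\sigma_i$ into a full cycle. We drop the conditioning on the other indices.

**Step 3: removing short cycles.** Write $\sigma=\sigma_i$. Condition on the $i$-roots, on the length of the cycle of $\sigma$ through each $r\in Z_i$, and on a successful outcome of Step 2 for $i$. Say that $\sigma^t(r)$ occupies *position* $(r,t)$, where $t$ is taken modulo the length of that cycle. Step 2 used no information about $\sigma$ other than $Z_i$. So the vertices of $A\setminus Z_i$ are assigned to the positions with $t\ne0$ by a uniform bijection.

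Let $\varphi$ be the product of the switches through $Z_i$, and let $U$ be its support. Reveal the positions of $U$. Let $\rho$ be the first return map of $\sigma$ to $U$. The segments
$$I(u)=(\sigma(u),\sigma^2(u),\dots,\rho(u)),\qquad u\in U,$$
partition $A$.

Put $n_0=n/\log^7n$. Distinct vertices of $Z_i$ lie on different cycles. So the probability that some vertex of $U$ follows a different vertex of $U$ within $n_0$ applications of $\sigma$ is $O(|U|^2n_0/n)=o(1)$. We may thus assume that $|I(u)|\ge n_0$ whenever $\rho(u)\ne u$.

In $\sigma\varphi$, the segment $I(u)$ is followed by $I(\varphi(\rho(u)))$. If $\rho(u)=u$, then $u$ is the only vertex of $U$ on its cycle, so $u\in Z_i$. In that case $\varphi(u)\notin Z_i$, so $\rho(\varphi(u))\neq\varphi(u)$ and the next segment has length at least $n_0$. Hence every cycle of $\sigma\varphi$ has length at least $n_0$.

**Step 4: patching.** We now know $\sigma\varphi$ as a permutation of positions. Let $s\le\log^7n$ be its number of cycles. Consider in turn the $N$ switches $\psi$ through extra roots whose length is congruent to $s$ modulo 2. For each, reveal the positions of its support.

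Given the past, these positions form a uniform subset $X$ of the unrevealed positions. Given $X$, the switch acts as a uniform full cycle on $X$. Only polylogarithmically many positions are ever revealed, and $|X|\ge\log^8n$. So $X$ meets all $s$ cycles with probability $1-o(1)$.

When it does, the first return map $\rho'$ of $\sigma\varphi$ to $X$ has $s$ cycles. It is even, since $|X|\equiv s\pmod 2$. Every cycle of $\sigma\varphi\psi$ meets $X$, and its first return map to $X$ is $\rho'\psi$. By Lemma 2, each trial therefore makes $\sigma\varphi\psi$ a full cycle with conditional probability at least $1/(2\log^9n)$. All $N$ trials fail with probability $o(1)$. ∎

## 4. The case $c>k+1$

Fix $c>k+1$. Let $G$ be uniform among the simple bipartite graphs on $(A,B)$ with $m=\lfloor cn\rfloor$ edges and minimum degree at least $k+1$. Let $\pi$ be an independent uniform bijection. Conditioned on having no loops, $D(G,\pi)$ is distributed as $D_{n,m}^{(\delta\ge k+1)}$.

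### 4.1 The model and the reserved edges

We use the standard configuration model; see [4, Section 2]. Let $\xi$ be a Poisson variable with parameter $z>0$ conditioned to be at least $k+1$, with $z$ chosen so that $\mathbb E\xi=c$. Independently on each side, let the degrees $d_v$ be independent copies of $\xi$ conditioned to have sum $m$. Match the half-edges of the two sides uniformly at random, obtaining a multigraph $G^*$.

Conditioned on being simple, $G^*$ is distributed as $G$. The numbers of loops and double arcs of $D(G^*,\pi)$ are asymptotically independent Poisson variables with bounded means. So whp statements transfer from $G^*$ to $G$, and from $D(G,\pi)$ to $D_{n,m}^{(\delta\ge k+1)}$.

The event that a degree sum equals $m$ has probability $\Theta(n^{-1/2})$. By a union bound and Chebyshev's inequality, whp the maximum degree is at most $\log n$, and on each side
$$\frac1n\sum_v g(d_v)=\mathbb Eg(\xi)+o(1)\tag{1}$$
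for any fixed function $g$ of at most exponential growth. In particular, $G$ converges locally in probability to the unimodular Galton–Watson tree with degree law $\xi$.

**Upper bound.** By local convergence, whp some vertex of $G$ has $k+2$ neighbours of degree $k+1$. A $(k+1)$-factor would have to contain all $k+2$ of these edges, which is impossible. So $\nu\le k$ whp.

For the lower bound, *mark* each edge independently with a small constant probability $\varepsilon\le1/2$. Define:

* $G_0$, the graph of unmarked edges;
* $W$, the set of vertices of degree at most $k$ in $G_0$;
* $G_1$, the union of $G_0$ and the marked edges meeting $W$;
* $Q=E(G)\setminus E(G_1)$.

Then $G_1$ has minimum degree at least $k+1$. Given $(G_0,G_1)$, the set $Q$ is a uniform subset of size $m-e(G_1)$ of
$$\mathcal N=\big((A\setminus W)\times(B\setminus W)\big)\setminus E(G_0).$$
Indeed, all such subsets give valid marked graphs with the same probability and the same pair $(G_0,G_1)$.

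Every vertex of $W$ meets a marked edge. Also, $Q$ contains each marked edge whose ends both have degree $k+2$ and meet no other marked edge. Local convergence thus gives a constant $a=a(k,c)>0$ such that whp
$$|W|\le3c\varepsilon n,\qquad |Q|\ge a\varepsilon n.\tag{2}$$

**Lemma 6.** *If $\varepsilon$ is small enough, whp at most $n2^{-L}$ vertices are bad for $(G,W)$.*

*Proof.* Work in $G^*$ with degrees satisfying (1), and take a constant $K\ge(2/m)\sum_{v\in A\cup B}d_v^3$. The expected number of cycles of length at most $5L$ is at most $\sum_{j\le 5L}K^j=n^{o(1)}$. So whp only $n^{o(1)}$ vertices violate the first condition for being good.

Given $G^*$, vertices on the same side meet marked edges independently, and $v$ does so with probability at most $\varepsilon d_v$. So the expected number of paths violating the second condition is at most $mK^{2L+1}2^L\varepsilon^{L/4}$. This is $O(n4^{-L})$ for small $\varepsilon$. Apply Markov's inequality. ∎

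### 4.2 An almost perfect $k$-matching

A *$k$-matching* is a subgraph of maximum degree at most $k$.

**Lemma 7.** *For every $\eta>0$ and every sufficiently small fixed $\varepsilon>0$, whp $G_0$ has a $k$-matching with more than $(k-\eta\varepsilon)n$ edges.*

*Proof.* For a degree variable $\xi$ with mean $c$, define $\hat\xi$ by $\mathbb P(\hat\xi=j)=(j+1)\mathbb P(\xi=j+1)/c$. Put
$$\Psi(t)=\mathbb E\min\{k,\mathrm{Bin}(\xi,t)\},\qquad f(t)=\Psi'(t)/c=\mathbb P(\mathrm{Bin}(\hat\xi,t)\le k-1),$$
$$\Phi(t)=\Psi(t)+\Psi(f(t))-ctf(t).$$

We use the following theorem of Salez [9, Theorem 1 of the arXiv version]. If graphs with $2n$ vertices and $O(n)$ edges converge locally to the unimodular Galton–Watson tree with degree law $\xi$, then their largest $k$-matchings have $(\min_{[0,1]}\Phi+o(1))n$ edges. (Salez writes the formula using $g(t)=\mathbb P(\mathrm{Bin}(\xi,t)\le k)$. The two forms agree because $\Psi(t)=k(1-g(t))+ctf(t)$.) By passing to subsequences, the theorem also applies to convergence in probability.

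We first show that, for our $\xi$,
$$\Phi(0)=\Phi(1)=k,\qquad \Phi(t)>k\quad(0<t<1).\tag{3}$$
Here $\hat\xi$ is Poisson$(z)$ conditioned to be at least $k$. Therefore
$$f(t)=1-\frac{\mathbb P(\mathrm{Po}(zt)\ge k)}{\mathbb P(\mathrm{Po}(z)\ge k)},\qquad f'(t)=-Ct^{k-1}e^{-zt}$$
with $C>0$. Since $f(0)=1$, $f(1)=0$, $\Psi(0)=0$ and $\Psi(1)=k$, we have $\Phi(0)=\Phi(1)=k$.

The function $F=f\circ f$ is increasing and fixes 0 and 1, and
$$\Phi'(t)=cf'(t)\,(F(t)-t).$$
Moreover $F'(0)=F'(1)=f'(0)f'(1)$. This is 0 for $k\ge2$. For $k=1$ it equals
$$\theta:=\frac{z^2e^z}{(e^z-1)^2}=\Big(\frac{z/2}{\sinh(z/2)}\Big)^2<1.\tag{4}$$

We now use a standard device from one-dimensional dynamics, the Schwarzian derivative $\mathcal Sf=(f''/f')'-\frac12(f''/f')^2$. On $(0,1)$,
$$\mathcal Sf=-\frac{k-1}{t^2}-\frac12\Big(\frac{k-1}t-z\Big)^2<0.$$
The chain rule gives $\mathcal SF=((\mathcal Sf)\circ f)\,(f')^2+\mathcal Sf<0$. Hence
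$$\big((F')^{-1/2}\big)''=-\tfrac12(F')^{-1/2}\,\mathcal SF>0.$$
So $\{F'>1\}$ is an interval, and $F'=1$ at no more than two points. The interval is nonempty because $\int_0^1F'=1$ and $F'<1$ near both endpoints.

Thus $F(t)-t$ strictly decreases, then increases, then decreases. As it vanishes at 0 and 1, it is first negative and then positive. Since $f'<0$, the function $\Phi$ strictly increases and then strictly decreases. This proves (3).

The local limit of $G_0$ has degree law $\mathrm{Bin}(\xi,1-\varepsilon)$. With $u=(1-\varepsilon)t$, the function to be minimised for this law is
$$\Psi(u)+\Psi((1-\varepsilon)f(u))-cuf(u)=\Phi(u)-c\varepsilon f(u)F(u)+O(\varepsilon^2),$$
uniformly in $u$. The continuous function $fF$ vanishes at 0 and 1. Choose a neighbourhood of $\{0,1\}$ on which $cfF\le\eta/4$. Outside it, $\Phi-k$ is bounded away from zero by (3). So the minimum is at least $k-\eta\varepsilon/2$ for small $\varepsilon$. ∎

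### 4.3 No small obstructions

An *obstruction* in a bipartite graph is a pair $(S,T)$ of vertex sets on opposite sides with
$$k|T|+e(S,\overline T)<k|S|,$$
where $\overline T$ is the complement of $T$ in its side. An obstruction remains one when edges are deleted.

**Lemma 8.** *There is $\gamma=\gamma(k,c)>0$ such that, for every sufficiently small fixed $\varepsilon$, whp every obstruction $(S,T)$ in $G_1$ has $|S|\ge\gamma n$.*

*Proof.* By symmetry take $S\subseteq A$. It suffices to consider inclusion-minimal obstructions. Let $J=G_1[S\cup T]$.

By minimality, every vertex of $S$ has at most $k-1$ edges to $\overline T$, and so has degree at least 2 in $J$. Also by minimality, every vertex of $T$ has degree at least $k+1$ in $J$. Since $|T|<|S|$, we have $e(J)\ge2|S|>|V(J)|$.

Delete the components of $J$ that are cycles. The excess $x=e(J)-|V(J)|\ge1$ is unchanged. Let $b$ be the number of *branch vertices*, those of degree at least 3. Then $1\le b\le2x$, and $J$ consists of $b+x$ paths between branch vertices, possibly closed, whose internal vertices have degree 2 in $J$. These paths are restricted as follows.

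* If $k\ge2$, each path has at most one internal vertex, since all vertices of $T$ are branch vertices.
* If $k=1$, all $G_1$-edges at $S$ go to $T$. So every internal vertex in $A$ is *thin*: it has degree 2 in $G$, or it meets a marked edge.

We count such subgraphs in $G^*$. Attach the marks to the half-edges in $A$, and condition on the degrees and marks. For $k=1$, by (1) and Chebyshev's inequality, whp
$$\frac1m\sum_{v\in A\text{ thin}}d_v(d_v-1)\le\frac z{e^z-1}+O(\varepsilon),\qquad \frac1m\sum_{v\in B}d_v(d_v-1)=\frac{ze^z}{e^z-1}+o(1).$$
The product of these quantities is at most $\theta+O(\varepsilon)$. By (4), it is bounded away from 1 for small $\varepsilon$.

Any specified $e\le\delta m$ pairs of half-edges are present with probability at most $((1-\delta)m)^{-e}$. Give each edge the weight $((1-\delta)m)^{-1}$, and each path the product of its edge weights. The total weight of the permitted paths between two specified half-edges is then at most $K/n$. For $k\ge2$ this is immediate from (1). For $k=1$, internal vertices alternate between the sides, so the sum over lengths is dominated by a convergent geometric series.

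The constant $K$ can be chosen uniformly for all small $\varepsilon$ and $\delta$. We enlarge it so that also $\sum_v2^{d_v}\le Kn$.

There are at most $(Kn)^b/b!$ ways to choose the branch vertices together with their half-edges in $J$. There are at most $(6x)^{b+x}$ ways to pair these $2(b+x)\le6x$ half-edges as ends of paths. So the expected number of possible $J$ with at most $\delta m$ edges is at most
$$\sum_{1\le x\le\delta m}\sum_{b=1}^{2x}\frac{(Kn)^b}{b!}\Big(\frac{6Kx}n\Big)^{b+x}\le\sum_{1\le x\le\delta m}\Big(\frac{6Ke^{6K^2}x}{n}\Big)^x.$$
This is $o(1)$ for a small constant $\delta$ independent of $\varepsilon$.

Hence whp every minimal obstruction satisfies
$$\delta m<\sum_{v\in S}d_v\le\Big(|S|\sum_vd_v^2\Big)^{1/2}.$$
By (1), this gives $|S|\ge\gamma n$. ∎

### 4.4 Proof of Theorem 1 for $c>k+1$

Set $\eta=a\gamma^2/(40(k+1))$. Fix $\varepsilon$ small enough for Lemmas 6–8 and so that $3c\varepsilon\le\min\{\gamma/2,1/4\}$. Put $\alpha=a\varepsilon/(2k+2)$.

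Condition on a pair $(G_0,G_1)$ satisfying (2) and the conclusions of Lemmas 7 and 8. Let $Q_0,\dots,Q_k$ be independent subsets of $\mathcal N$, each containing each pair independently with probability $\alpha/n$. Their union is uniform given its size, and whp has at most $a\varepsilon n$ elements. We can therefore couple them with $Q$ so that whp they are all contained in $Q$. We keep $\pi$ independent of all these objects.

We claim that $H=G_1\cup Q_0$ has a $k$-factor whp. Reveal $|Q_0|$, which whp lies between $\alpha n/3$ and $2\alpha n$. Then add the elements of $Q_0$ to $G_1$ in random order.

Suppose the current graph has no $k$-factor. Take a largest $k$-matching $M$, and call a vertex *unsaturated* if its degree in $M$ is less than $k$. Both sides contain unsaturated vertices. Orient the edges of $M$ from $B$ to $A$, and all other edges from $A$ to $B$. By maximality, no directed path runs from an unsaturated vertex of $A$ to an unsaturated vertex of $B$.

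Let $S\subseteq A$ and $T\subseteq B$ be the vertices reachable from the unsaturated vertices of $A$. Every vertex of $T$ has $k$ edges of $M$, all going to $S$. Every edge between $S$ and $\overline T$ lies in $M$. Therefore
$$k|T|+e(S,\overline T)=\sum_{v\in S}d_M(v)<k|S|.$$
So $(S,T)$ is an obstruction, also in $G_1$, and $|S|\ge\gamma n$. Symmetrically, the set $S'\subseteq B$ of vertices that can reach an unsaturated vertex of $B$ has size at least $\gamma n$.

Any new edge between $S$ and $S'$ creates an augmenting path. At least $\gamma^2n^2/4-O(n)$ of the remaining pairs of $\mathcal N$ are of this kind. Until a $k$-factor appears, each new edge thus enlarges the largest $k$-matching with conditional probability at least $\gamma^2/5$. Fewer than $\eta\varepsilon n=\alpha\gamma^2n/20$ enlargements are needed, and there are at least $\alpha n/3$ trials. The claim follows from Chernoff's bound.

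Whp $H\subseteq G$, so $H$ has maximum degree at most $\log n$ and at most $n2^{-L}$ bad vertices. Condition on $(G_0,G_1,Q_0)$, and apply Proposition 5 with the sets $Q_i\setminus E(H)$, $1\le i\le k$. It follows that $D(G,\pi)$ has $k$ arc-disjoint Hamilton cycles whp. Together with the upper bound in Section 4.1, this proves the first case of Theorem 1. ∎

## 5. The case $c=k+1$

Put $d=k+1$. Give each vertex $d$ out-points and $d$ in-points, and take a uniform bijection from out-points to in-points. This *pairing* gives a simple digraph with probability bounded away from zero. Conditioned on that event, the digraph is a uniform $d$-regular digraph.

For $d=2$, the expected number of Hamilton cycles is $4^n(n-1)!\,n!/(2n)!=O(n^{-1/2})$. This proves the third case of Theorem 1.

From now on $d\ge3$. Let $Y$ be the number of colourings of the arcs of the pairing with colours in $[d]$ in which every colour class is a Hamilton cycle. Such a colouring assigns the colours bijectively to the out-points and to the in-points of each vertex. Hence
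$$\mathbb EY=\frac{(d!)^{2n}((n-1)!)^d}{(dn)!}.\tag{5}$$

We use the small subgraph conditioning method of Robinson and Wormald in the following form ([7, Theorem 1], [10, Theorem 4.1]).

**Theorem A.** *Let $Y\ge0$ have positive mean, and let $N_1,N_2,\dots$ be nonnegative integer random variables, all depending on $n$. Let $\lambda_i>0$ and $\delta_i\ge-1$ be constants, with only finitely many $\delta_i$ equal to $-1$. Suppose that:*

* *(a) any finitely many $N_i$ converge jointly to independent Poisson variables with means $\lambda_i$;*
* *(b) $\mathbb E[Y\prod_i(N_i)_{r_i}]/\mathbb EY\to\prod_i(\lambda_i(1+\delta_i))^{r_i}$ for every finitely supported sequence of nonnegative integers $r_i$, where $(N)_r$ is the falling factorial;*
* *(c) $\sum_i\lambda_i\delta_i^2<\infty$ and $\mathbb EY^2/(\mathbb EY)^2\le\exp(\sum_i\lambda_i\delta_i^2)+o(1)$.*

*Then $Y>0$ whp, conditional on $N_i=0$ for all $i$ with $\delta_i=-1$.*

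### 5.1 Short cycles

For $j\ge1$ we count directed $j$-cycles and *alternating* $2j$-cycles, whose vertices are alternately sources and sinks. For $j=1$ these are loops and pairs of parallel arcs.

Weighting the pairing by $Y$ turns the multidigraph into a union of $d$ independent uniform Hamilton cycles. In that model, a fixed set of $e$ coloured arcs in which each colour forms disjoint directed paths has probability $(1+o(1))n^{-e}$. Any other fixed set of coloured arcs has probability zero for large $n$.

A directed $j$-cycle therefore has $d^j-d$ permitted colourings, the non-constant ones. An alternating $2j$-cycle has $(d-1)^{2j}+d-1$ permitted colourings, the proper ones. Dividing by the numbers of automorphisms, $j$ and $2j$, gives the limiting means in the weighted model. The unweighted means follow by counting choices of points.

| cycle | $\lambda$ | $\lambda(1+\delta)$ | $\lambda\delta^2$ |
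|---|---|---|---|
| directed, length $j$ | $d^j/j$ | $(d^j-d)/j$ | $d^{2-j}/j$ |
| alternating, length $2j$ | $(d-1)^{2j}/(2j)$ | $((d-1)^{2j}+d-1)/(2j)$ | $(d-1)^{2-2j}/(2j)$ |

In either model, vertex-disjoint families of cycles contribute the product of these means to a joint factorial moment. An overlapping family has more arcs than vertices, so such families contribute $O(1/n)$. This proves (a) and (b). Only loops have $\delta=-1$.

Put $\kappa=(d-1)^2$. Then $\exp(\sum\lambda\delta^2)=C_1C_2$, where
$$C_1=(1-1/d)^{-d^2},\qquad C_2=(1-1/\kappa)^{-\kappa/2}.$$
It remains to prove that
$$\mathbb EY^2/(\mathbb EY)^2\le C_1C_2+o(1).\tag{6}$$

### 5.2 The second moment

Given one colouring of the points, a second is described by permutations $\alpha_v,\beta_v\in S_d$ for $v\in[n]$. At $v$, the out-point with first colour $i$ has second colour $\alpha_v(i)$, and the in-point with first colour $i$ has second colour $\beta_v(i)$. Put
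$$A_{ij}=\{v:\alpha_v(i)=j\},\qquad B_{ij}=\{v:\beta_v(i)=j\}.$$

A pairing that respects both colourings is a family of bijections $X_{ij}:A_{ij}\to B_{ij}$. The arcs of $X_{ij}$ have *type* $(i,j)$. The colour classes of the two colourings are the permutations
$$\sigma_i=\bigcup_jX_{ij},\qquad \sigma'_j=\bigcup_iX_{ij}.$$

Let $x$ range over the nonnegative integer $d\times d$ matrices with all row and column sums equal to $n$. Let $\Omega_x$ be the set of triples $(\alpha,\beta,X)$ with $|A_{ij}|=|B_{ij}|=x_{ij}$ for all $i,j$, equipped with the uniform measure. Let $h(x)$ be the probability in $\Omega_x$ that all $2d$ permutations $\sigma_i,\sigma'_j$ are full cycles.

Let $P(x)$ be the probability that $n$ independent uniform $d\times d$ permutation matrices sum to $x$. Put
$$P_0(x)=\frac{(n!)^{2d}}{(dn)!\prod_{i,j}x_{ij}!}.$$
This is the hypergeometric probability distribution on these matrices. We have $|\Omega_x|=(d!)^{2n}P(x)^2\prod x_{ij}!$ and $\mathbb EY^2=(d!)^{2n}\sum_x|\Omega_x|h(x)/(dn)!$. With (5), this gives
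$$\frac{\mathbb EY^2}{(\mathbb EY)^2}=\sum_x\frac{P(x)^2}{P_0(x)}\,n^{2d}h(x).\tag{7}$$

Call $x$ *relevant* if $P(x)\ge\exp(-n^{1/4})$.

**Lemma 9.** *We have $\sum_xP(x)^2/P_0(x)\to C_2$. The matrices that are not relevant contribute $o(n^{-2d})$ to this sum.*

*Proof.* Put $y_{ij}=(x_{ij}-n/d)/\sqrt n$ and $I(x)=\sum_{i,j} x_{ij}\log(dx_{ij}/n)$. Let $\|y\|$ be the Euclidean norm. Pinsker's inequality, applied to each row, gives $I(x)\ge\|y\|^2/2$. Stirling's formula gives $P_0(x)=n^{O(1)}e^{-I(x)}$.

Bristiel and Caputo [3] proved that every nonnegative $d\times d$ matrix $(a_{ij})$ satisfies
$$\operatorname{per}(a)\le\prod_i\Big(\sum_ja_{ij}^p\Big)^{1/p},\qquad p=\frac{d\log d}{\log d!}.$$
Here $p<2$, because $d\ge3$.

Take $a_{ij}=(dx_{ij}/n)^{1/p}$, so that $\operatorname{per}(a)\le d^{d/p}=d!$. Define $P_a$ in the same way as $P$, but choosing each permutation $g$ with probability proportional to $\prod_ia_{i,g(i)}$. Then
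$$P(x)=P_a(x)\Big(\frac{\operatorname{per}(a)}{d!}\Big)^ne^{-I(x)/p}\le P_a(x)e^{-I(x)/p}.\tag{8}$$

In particular, $P(x)^2/P_0(x)\le n^{O(1)}P(x)^{2-p}$. As there are only polynomially many $x$, this proves the second assertion. We also get $P(x)^2/P_0(x)\le n^{O(1)}e^{-(2/p-1)I(x)}$, so terms with $\|y\|>\log n$ are negligible.

The matrix $y$ lies in the $\kappa$-dimensional space $V$ of matrices with zero row and column sums. Differences of permutation matrices generate the lattice of integer matrices in $V$. Let $\omega$ be its covolume. A uniform permutation matrix has covariance $1/(d-1)$ times the identity on $V$. Write $\phi_s(y)=(s/2\pi)^{\kappa/2}e^{-s\|y\|^2/2}$. The lattice local limit theorem gives, uniformly in $x$,
$$P(x)=\omega n^{-\kappa/2}\big(\phi_{d-1}(y)+o(1)\big).\tag{9}$$

For $\|y\|\le\log n$, we have $I(x)=d\|y\|^2/2+o(1)$, and Stirling's formula gives
$$P_0(x)=(1+o(1))\,\omega n^{-\kappa/2}\phi_d(y).$$
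The constant here is forced by $\sum_xP_0(x)=1$.

In the same range $a_{ij}=1+o(1)$. So the tilted law on $S_d$ is an equal mixture of the uniform law and another law. Conditioning on which summands are uniform and applying (9) gives $P_a(x)=O(n^{-\kappa/2})$. By (8),
$$P(x)^2/P_0(x)=O\big(n^{-\kappa/2}e^{-(2/p-1)\|y\|^2/2}\big).$$
This bound justifies passing from the Riemann sum to the integral:
$$\sum_x\frac{P(x)^2}{P_0(x)}\to\int_V\frac{\phi_{d-1}^2}{\phi_d}=\Big(\frac{(d-1)^2}{d(d-2)}\Big)^{\kappa/2}=C_2.\qquad∎$$

**Lemma 10.** *Uniformly over relevant $x$, we have $n^{2d}h(x)\le C_1+o(1)$.*

*Proof.* Work in $\Omega_x$. Partition the vertices into $(d!)^2$ *classes* according to $(\alpha_v,\beta_v)$. Call $(\alpha,\beta)$ *typical* if every class has size within $n^{2/3}$ of $n/(d!)^2$. By Hoeffding's inequality, this fails with probability at most $e^{-\Omega(n^{1/3})}/P(x)^2=o(n^{-2d})$. Given $(\alpha,\beta)$, the $X_{ij}$ are independent uniform bijections.

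We first estimate the probability of two necessary conditions that do not depend on the diagonal bijections $X_{ii}$. We then expose the diagonal bijections.

**Short cycles.** Call a directed cycle *forbidden* if the types of its arcs are all off-diagonal, and lie all in one row or all in one column. For fixed $K$, let $\mathcal E_K$ be the event that there is no forbidden cycle of length at most $K$. For $n>K$, this event is necessary for all the $\sigma_i,\sigma_j'$ to be full cycles.

There are $w_\ell=2d(d-1)^\ell-d(d-1)$ sequences of $\ell$ types of the forbidden kind. For typical $(\alpha,\beta)$, each set $B_{ij}\cap A_{i'j'}$ has size $(1+o(1))n/d^2$. Each possible arc of a given type has probability $(1+o(1))d/n$. The factorial moment argument of Section 5.1 then gives
$$\mathbb P(\mathcal E_K)=e_K+o(1),\qquad e_K=\exp\Big(-\sum_{\ell\le K}\frac{w_\ell}{\ell d^\ell}\Big).$$
Summing the series,
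$$\lim_{K\to\infty}e_K=d^{-2d}(1-1/d)^{-d(d-1)}.\tag{10}$$

**Signs.** Put $s_i=\operatorname{sgn}(\sigma_i)\operatorname{sgn}(\sigma_i')$. The second necessary condition is $s_1=\dots=s_d=1$. Swapping two values of $X_{ii}$ changes both factors of $s_i$, so this condition does not depend on the diagonal bijections. We claim that
$$\mathbb P(\mathcal E_K,\ s_1=\dots=s_d=1)=2^{-d}e_K+o(1).\tag{11}$$

Let $V_0$ consist of the first $3\lceil\sqrt n\rceil$ vertices, divided into consecutive ordered triples. We define two kinds of involution on subsets of $\Omega_x$.

(i) For $i\ne j$, swap the values of $X_{ij}$ at the first two vertices of $A_{ij}\cap V_0$. This changes the signs of $\sigma_i$ and $\sigma_j'$, and so flips exactly $s_i$ and $s_j$.

(ii) Identify the colours $1,2,3$ with $\mathbb Z_3$. For $t\in\mathbb Z_3$, let $g_t,g'_t\in S_d$ fix all other colours and satisfy $g_t(i)=t+i$ and $g'_t(i)=t-i$ on $\mathbb Z_3$. Find the first triple $(u_0,u_1,u_2)$ in $V_0$ on which $\alpha$ equals $(g_0,g_1,g_2)$ or $(g'_0,g'_1,g'_2)$, and replace that pattern by the other.

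For each $(i,j)\in\mathbb Z_3^2$, exactly one arc of type $(i,j)$ has its tail in the triple. This tail is $u_{j-i}$ in the first pattern and $u_{j+i}$ in the second. Move the tail accordingly and keep the head. This preserves $x$.

In $\sigma_i$, the three tails are permuted by a translation of $\mathbb Z_3$, which is even. In $\sigma'_j$, they are permuted by the reflection $t\mapsto2j-t$, which is odd. So operation (ii) flips exactly $s_1,s_2,s_3$.

Each involution is defined except with probability $e^{-\Omega(\sqrt n)}/P(x)=o(1)$. It preserves the uniform measure and alters only arcs with tails in $V_0$. The number of vertices on forbidden cycles of length at most $K$ is bounded in probability. By symmetry under relabelling vertices, whp none of them lies in $V_0$, either before or after the involution. So each involution changes whether $\mathcal E_K$ holds with probability $o(1)$.

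The sign changes in (i) and (ii) generate $\{\pm1\}^d$. Hence the $2^d$ sign vectors have the same probability jointly with $\mathcal E_K$, up to $o(1)$. This proves (11).

**The diagonal bijections.** For $v\in B_{ii}$, let $\rho_i(v)$ be the first of $v,\sigma_i(v),\sigma_i^2(v),\dots$ that lies in $A_{ii}$. Define $\rho_i'(v)$ in the same way using $\sigma_i'$. These are bijections $B_{ii}\to A_{ii}$. They depend only on the off-diagonal bijections in row $i$ and in column $i$, respectively. In particular, they are independent given $(\alpha,\beta)$.

The first return maps of $\sigma_i$ and $\sigma_i'$ to $B_{ii}$ are $X_{ii}\rho_i$ and $X_{ii}\rho_i'$. Both must be full cycles if $\sigma_i$ and $\sigma_i'$ are.

Fix a typical $(\alpha,\beta)$ and put $\tau_i=\rho_i^{-1}\rho_i'$. Every vertex of $A_{ii}\cap B_{ii}$ is fixed by $\tau_i$. If $v\in B_{ii}\setminus A_{ii}$, then $\rho_i(v)\ne v$, and by symmetry within classes each value of $\rho_i(v)$ has probability $O(1/n)$. By independence, the expected number of fixed points of $\tau_i$ in $B_{ii}\setminus A_{ii}$ is $O(1)$.

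Swapping two values of one off-diagonal bijection changes this number by at most 2. By Azuma's inequality for random bijections, it exceeds $n^{2/3}$ with probability $e^{-\Omega(n^{1/3})}$. So, except with probability $o(n^{-2d})$, every $\tau_i$ acts on $(1+o(1))n/d$ points and moves $(1+o(1))(1-1/d)n/d$ of them.

Now condition on $(\alpha,\beta)$ and all off-diagonal bijections. The maps $\zeta_i=X_{ii}\rho_i$ are independent uniform permutations, and $X_{ii}\rho_i'=\zeta_i\tau_i$. By Lemma 4 and (11),
$$h(x)\le\big(2^{-d}e_K+o(1)\big)\Big(\frac{(2+o(1))\,d^2}{(1-1/d)\,n^2}\Big)^d+o(n^{-2d}).$$
All the estimates are uniform over relevant $x$. Let $n\to\infty$ and then $K\to\infty$. By (10),
$$\limsup_{n\to\infty}\ \max_{x\text{ relevant}} n^{2d}h(x)\le(1-1/d)^{-d(d-1)-d}=C_1.\qquad∎$$

Equation (7) and Lemmas 9 and 10 give (6). By Theorem A, $Y>0$ whp conditional on there being no loops. Simplicity has probability bounded away from zero, so the same holds conditional on simplicity.

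Thus the random $d$-regular digraph whp decomposes into $d=k+1$ Hamilton cycles, and it has no arcs left for more. This completes the proof of Theorem 1. ∎
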